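\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Exact ground-state energy and quantized circulation of attractive bosons in a rotating torus at any particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $N$ bosons with an attractive contact interaction in a rotating one-dimensional torus, without any approximation.
For every $N$, every strength of interaction $\gamma$, and every angular momentum, the lowest many-body energy is shown to equal
the conserved energy of one real trajectory of $N$ classical particles on a circle.
This trajectory is the unique solution of a convex boundary-value problem.
From it we prove that the Bogoliubov ground-state energy is a lower bound on the exact one for all $N$ and $|\gamma|\le 1/2$,
and we confine the rotational band of the soliton between two explicit curves.
With the help of correlation inequalities, we show that the plateau of quantized circulation narrows monotonically as the attraction grows.
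Its width has an explicit lower bound independent of $N$ for $\gamma>-1/2$, and is of order $1/N$ for $\gamma<-1/2$.
Finally, we give an explicit condition under which the angular momentum per atom rises in steps of exactly $1/N$.
\end{abstract}
\maketitle

\section{Introduction}

A superfluid in a slowly rotating vessel stays at rest, and at faster rotation its circulation takes only quantized values~\cite{HF}.
Attractive interactions work against this behavior, because they favor a localized cloud which the vessel can carry along~\cite{UL}.
For a one-dimensional torus, Kanamoto, Saito, and Ueda~\cite{KSU} solved the problem in the Gross-Pitaevskii mean-field theory (MFT).
They found a uniform state with $J$ quanta of circulation for $\gamma\ge 2(\Omega-J)^2-1/2$, and a bright soliton with unquantized circulation elsewhere.
Here $\gamma$ is the strength of interaction and $\Omega$ the rotational frequency.
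They tested these results against the Bogoliubov theory and against diagonalization in a truncated basis.

Later work has followed two lines.
The first concerns the limit $N\to\infty$.
The mean-field boundary follows from the sharp inequality of Ref.~\cite{DELL}, and the Bogoliubov theory has been justified asymptotically for nondegenerate condensates~\cite{Seiringer,LNSS}.
The second line uses the Bethe ansatz~\cite{LL}.
For repulsion the Bethe roots are real and are fixed by a convex variational principle~\cite{YY}, but for attraction they are complex.
At zero angular momentum the roots of the ground state are purely imaginary, and they have been studied at finite $N$~\cite{Sakmann} and at $N\to\infty$~\cite{Flassig,Piroli}.
Other states have been treated numerically~\cite{Sykes}, or by replacing the roots with McGuire's string for the infinite line~\cite{McGuire}.
The latter approximation predicts steps of height $1/N$ in the angular momentum per atom~\cite{Naldesi,Massaro}.
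To our knowledge, no counterpart of the convex principle has been available for the rotating attractive gas.

In this paper we obtain such a counterpart, and thereby extend the solution of Ref.~\cite{KSU} for the ground-state energy and circulation to the full many-body problem.
The result, Eq.~(\ref{main}), holds for all $N\ge2$, $\gamma<0$, and $\Omega$.
It includes the point $\gamma=-1/2$, where the Bogoliubov approximation is singular~\cite{KSU0,Kav}.
From it we derive the energy bounds~(\ref{bogbound}) and (\ref{band}), and then the results~(\ref{lower}), (\ref{upper}), and (\ref{steps}) on the circulation.
All of these hold at finite $N$ with explicit constants.

The method builds on several known ideas.
Correspondences between quantum spin chains and classical many-particle systems were found in Refs.~\cite{MTV,GK,GZZ}.
Dunkl-type operators for the contact interaction appear in Refs.~\cite{Poly,EOS}.
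Dunkl operators that depend on twist parameters were introduced for the elliptic Calogero-Moser model in Ref.~\cite{BFV},
and were substituted into the classical Hamiltonian in Ref.~\cite{EFMV}.
Our identity~(\ref{square}) is of that kind.
What we add is that the coupling constant acts as the classical time,
and that positivity of the ground state in momentum space selects a real trajectory without collisions.

The plan of the paper is the following.
In Sec.~\ref{solution}, the exact solution is derived.
In Sec.~\ref{fluct}, it is used to bound the effects of quantum fluctuations on the energy.
In Sec.~\ref{circ}, the plateaus and steps of the circulation are examined.
The longer proofs and the limiting cases are collected in the appendices.

\section{Exact solution of the one-dimensional many-body problem with a rotating drive}\label{solution}
\subsection{Hamiltonian and angular-momentum sectors}

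We use the units of Ref.~\cite{KSU}, in which the torus has unit radius and rotates with angular frequency $2\Omega$.
The Hamiltonian in the rotating frame is
\begin{eqnarray}
\hat{\cal K}=\sum_{j=1}^N\left(-i\frac{\partial}{\partial\theta_j}-\Omega\right)^2+U\sum_{i<j}\delta(\theta_i-\theta_j)
=\hat H-2\Omega\hat L+N\Omega^2,
\end{eqnarray}
where $\hat L$ is the total angular momentum and $U<0$. We write
\begin{eqnarray}
\gamma=\frac{UN}{2\pi},\qquad g=\frac{|\gamma|}{N},\qquad P=\frac{N(N-1)}{2}.
\end{eqnarray}
Let $E_L$ be the lowest eigenvalue of $\hat H$ at angular momentum $L$.
The ground state of $\hat{\cal K}$ lies in the sector that minimizes $E_L-2\Omega L$.
By reflection and Galilean invariance, $E_L-L^2/N$ is even in $L$ and has period $N$.
It is therefore enough to find $E_L$ for $0\le L<N$.

Replacing a wave function of angular momentum $L$ by its modulus removes the center-of-mass energy $L^2/N$ and does not raise the remaining energy. Hence
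\begin{eqnarray}\label{dia}
\varepsilon_L\equiv E_L-E_0\ge L^2/N.
\end{eqnarray}

\subsection{Classical trajectory}\label{statement}

Consider $N$ classical particles on a circle of unit circumference, with positions $a=(a_1,\dots,a_N)$ and separations $a_{ij}=a_i-a_j$.
We define
\begin{eqnarray}
{\cal A}=\{a:\ a_1>a_2>\dots>a_N>a_1-1\},\qquad
\Phi(a)=\frac{\pi^2}{4}\sum_{i<j}\frac{1}{\sin^2\pi a_{ij}}.
\end{eqnarray}
The potential $-\Phi$ is that of the Sutherland model~\cite{Sutherland} with the attractive sign.
Let $b_L=(1,\dots,1,0,\dots,0)$ have $L$ entries equal to one.
Our main result is the following.

{\it For every $N\ge2$, $g>0$, and $0\le L<N$, there is exactly one continuous curve $a(t)$, $0\le t\le g$, such that}
\begin{eqnarray}\label{bvp}
a(0)=0,\qquad a(g)=b_L,\qquad a(t)\in{\cal A}\ \ \text{and}\ \ \ddot a=\nabla\Phi(a)\quad\text{for}\ \ 0<t<g.
\end{eqnarray}
{\it Its conserved energy gives the lowest many-body level:}
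\begin{eqnarray}\label{main}
E_L=g^2\left[|\dot a|^2-2\Phi(a)\right].
\end{eqnarray}

The particles thus leave a common point at $t=0$ and meet again at $t=g$, after $L$ of them have gone once around the circle.
Both ${\cal A}$ and $\Phi$ are convex.
On every closed subinterval of $(0,g)$, the curve therefore minimizes the strictly convex action $\int(|\dot a|^2/2+\Phi)dt$ among curves in ${\cal A}$ with the same end points.

Convexity also proves uniqueness. Any two solutions of $\ddot a=\nabla\Phi$ in ${\cal A}$ obey
\begin{eqnarray}\label{convex}
\frac12\frac{d^2}{dt^2}|a-a'|^2=|\dot a-\dot a'|^2+(a-a')\cdot[\nabla\Phi(a)-\nabla\Phi(a')]\ge0,
\end{eqnarray}
so their distance is largest at an end point.
The rest of this section proves existence and Eq.~(\ref{main}).

\subsection{Twisted sectors and commuting operators}\label{twist}

We treat the atoms as distinguishable and give each its own boundary phase $e^{2\pi ia_j}$.
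The momenta then take the values $k=n+a$, with $n$ in the lattice $\Lambda=\{n\in\mathbb Z^N:\sum_jn_j=0\}$.
At coupling $t$, the Hamiltonian on $\ell^2(\Lambda)$ is
\begin{eqnarray}
H(a,t)=|k|^2-t\sum_{i<j}V_{ij},\qquad (V_{ij}\Psi)(k)=\sum_{k'\in\ell_{ij}(k)}\Psi(k').
\end{eqnarray}
Here $\ell_{ij}(k)=k+\mathbb Z(e_i-e_j)$, and $e_j$ are the unit vectors.

On each such line, $\sum(k_i^2+k_j^2+\mu^2)^{-1}=O(1/\mu)$ for large $\mu$.
By the Schwarz inequality, $V_{ij}$ is then form bounded relative to $|k|^2$ with relative bound zero.
Thus $H(a,t)$ is an analytic family with compact resolvent and a fixed form domain~\cite{Kato}.
We denote its lowest eigenvalue by $E(a,t)$.

For $t>0$ the off-diagonal elements of $H$ are nonpositive, so the modulus of a ground state is again a ground state.
If this modulus vanished at one point, the eigenvalue equation would make it vanish on every line through that point, and hence everywhere.
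The ground state $\Psi$ is therefore unique and strictly positive, and it depends smoothly on $(a,t)\in\mathbb R^N\times(0,\infty)$.
We write $\langle\cdots\rangle$ for averages in this state.

For $a=b_L$, the momenta run over all integer vectors with sum $L$.
The unique positive ground state is then symmetric under permutations, that is, bosonic, and
\begin{eqnarray}\label{vertex}
E(b_L,g)=E_L.
\end{eqnarray}
Furthermore, $E(a,t)-|a|^2$ is a finite infimum of affine functions of $(a,t)$, so $E$ is continuous on $\mathbb R^{N+1}$.
On the closure of ${\cal A}$ we can choose $c$ with $|a_j-c|\le1/2$ for all $j$.
Then $|n+a|^2-|a|^2=\sum_jn_j[n_j+2(a_j-c)]\ge0$, so on this closure
\begin{eqnarray}\label{free}
E(a,0)=|a|^2.
\end{eqnarray}

For $a\in{\cal A}$ no $a_{ij}$ is an integer, and we can define
\begin{eqnarray}\label{dunkl}
(R_{ij}\Psi)(k)=\sum_{k'\in\ell_{ij}(k)}\frac{\Psi(k')}{k_i-k_j'},\qquad
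D_j=k_j-\frac t2\sum_{l\ne j}R_{jl}.
\end{eqnarray}
The operators $R_{ij}=-R_{ji}$ are bounded and self-adjoint.
They depend on $a$ only through $a_{ij}$, and they do so smoothly in norm.
These properties are proved in appendix~\ref{algebra}.
There we also show that the $D_j$ are commuting self-adjoint operators with
\begin{eqnarray}\label{square}
\sum_jD_j^2=H(a,t)+2t^2\Phi(a).
\end{eqnarray}
Being nondegenerate, $\Psi$ is a joint eigenvector of the $D_j$.
Writing $D_j\Psi=t\,p_j(a,t)\Psi$, we obtain a smooth real vector field $p$ with
\begin{eqnarray}\label{energy}
E(a,t)=t^2\left[|p|^2-2\Phi(a)\right].
\end{eqnarray}

\subsection{Coupling constant as time}

The definitions give the operator identities
\begin{eqnarray}
\frac{\partial D_j}{\partial a_i}=\frac{\partial D_i}{\partial a_j},\qquad
\frac{\partial}{\partial t}\frac{D_j}{t}=-\frac{k_j}{t^2}=-\frac{1}{2t^2}\frac{\partial H}{\partial a_j}.
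\end{eqnarray}
We apply the Hellmann-Feynman theorem to $D_j$ and to $H$.
The first identity shows that $\partial p_j/\partial a_i$ is symmetric.
The second, together with Eq.~(\ref{energy}), gives the Hamilton-Jacobi equation $\partial_tp=-\nabla(|p|^2/2-\Phi)$.
Combining the two, we find
\begin{eqnarray}
\partial_tp+(p\cdot\nabla)p=\nabla\Phi.
\end{eqnarray}
Every solution of
\begin{eqnarray}\label{flow}
\dot a=p(a,t)
\end{eqnarray}
therefore satisfies $\ddot a=\nabla\Phi$, and $E(a(t),t)/t^2$ is constant along it.

\subsection{Absence of collisions and removal of the twists}

We start from $a(g)=b\in{\cal A}$ with $|b-b_L|\le1$, and integrate Eq.~(\ref{flow}) backward in time.
Since $\sum_jD_j=\sum_ja_j$, we have $\sum_ja_j(t)=(t/g)\sum_jb_j$.
The curve thus stays in a fixed bounded set, and it can be continued as long as it avoids the boundary of ${\cal A}$.
To control the distance to that boundary we introduce
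\begin{eqnarray}\label{W}
W(a)=-\frac12\sum_{i<j}\ln\sin\pi a_{ij},\qquad |\nabla W|^2=2\Phi-\Gamma,\qquad \Gamma=\frac{\pi^2N(N^2-1)}{12}.
\end{eqnarray}
The second relation follows from $\cot x\cot y+\cot y\cot z+\cot z\cot x=1$ for $x+y+z=0$.

For $i<j$ we have $0<a_{ij}<1$, and the only small denominators in $R_{ij}$ are $a_{ij}$ and $a_{ij}-1$. Thus
\begin{eqnarray}
R_{ij}=\frac{S_0}{a_{ij}}+\frac{S_1}{a_{ij}-1}+R'_{ij},
\end{eqnarray}
where $S_0$ maps $(n_i,n_j)$ to $(n_j,n_i)$ and $S_1$ maps it to $(n_j-1,n_i+1)$.
The remainder $R'_{ij}$ is bounded uniformly in $a_{ij}$, because its convolution kernel differs from that at $a_{ij}=1/2$ by a uniformly summable sequence.

On the hyperplane $a_{ij}=0$, the permutation $S_0$ commutes with $H$, and positivity of $\Psi$ gives $\langle S_0\rangle=1$.
Likewise $\langle S_1\rangle=1$ on $a_{ij}=1$.
Since $\Psi$ is smooth across these hyperplanes, $\langle R_{ij}\rangle=\pi\cot\pi a_{ij}+O(1)$.
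Averaging $D_j$ then gives
\begin{eqnarray}
p=\nabla W+O(1),
\end{eqnarray}
uniformly on our bounded set and for $t_0\le t\le g$, where $t_0>0$ is arbitrary.
By the inequality of arithmetic and geometric means,
\begin{eqnarray}
\dot W=p\cdot\nabla W\ge\Phi-c_1\ge\frac{\pi^2P}{4}e^{4W/P}-c_1,
\end{eqnarray}
where $c_1>0$ does not depend on $b$.
With $c_2=4c_1/P$, integration from $t$ to $g$ yields
\begin{eqnarray}\label{nocollision}
e^{-4W(a(t))/P}\ge\frac{\pi^2}{c_2}\left[1-e^{-c_2(g-t)}\right].
\end{eqnarray}
Hence no collision occurs, and the curve exists for all $0<t\le g$.
As $t\to0$, we have $E(a(t),t)=t^2E(b,g)/g^2\to0$.
Continuity of $E$ and Eq.~(\ref{free}) then force $a(t)\to0$.

We now let $b\to b_L$.
By Eq.~(\ref{convex}) the curves converge uniformly on $[0,g]$.
The bound~(\ref{nocollision}) does not depend on $b$, so the limit lies in ${\cal A}$ for $0<t<g$ and solves Eq.~(\ref{flow}) there.
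It is therefore a solution of Eq.~(\ref{bvp}).
By continuity and Eq.~(\ref{vertex}), it satisfies $E(a(t),t)/t^2=E_L/g^2$.
In view of Eq.~(\ref{energy}), this is Eq.~(\ref{main}), and the proof is complete.

\section{Bounds on the effects of quantum fluctuations}\label{fluct}

Let $a(t)$ solve Eq.~(\ref{bvp}).
Its center of mass has the constant velocity $L/(Ng)$, and we denote by $\dot a_\perp$ the velocity relative to the center of mass.
Let $M$ be the Hessian of $W$, so that
\begin{eqnarray}\label{hessian}
f\cdot Mf=\frac{\pi^2}{2}\sum_{i<j}\frac{(f_i-f_j)^2}{\sin^2\pi a_{ij}}.
\end{eqnarray}
Equation~(\ref{W}) gives $\nabla\Phi=M\nabla W$.
The vectors $u=\dot a_\perp+\nabla W$ and $w=\dot a_\perp-\nabla W$ therefore obey
\begin{eqnarray}\label{uw}
\dot u=Mu,\qquad \dot w=-Mw,
\end{eqnarray}
and Eq.~(\ref{main}) becomes
\begin{eqnarray}\label{delta}
E_L=\frac{L^2}{N}-g^2\Gamma+\delta_L,\qquad \delta_L=g^2\,u\cdot w.
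\end{eqnarray}
The first two terms are the energy of McGuire's bound state in rigid motion~\cite{McGuire}.
Thus $\delta_L$ is the entire correction to the string approximation.

\subsection{Uniform-density regime}

Using $\pi^2/\sin^2\pi x=\sum_n(x+n)^{-2}$, we find from Eqs.~(\ref{bvp}) and (\ref{main}) that
\begin{eqnarray}
\frac{d^2|a|^2}{dt^2}=\frac{2E_L}{g^2}+4\Phi+2a\cdot\nabla\Phi=\frac{2E_L}{g^2}+\sum_{i<j}\chi(a_{ij}),
\end{eqnarray}
where, for $|x|<1$,
\begin{eqnarray}\label{chi}
\chi(x)=\sum_{n\in\mathbb Z}\frac{n}{(x+n)^3}=\sum_{m=0}^\infty(2m+1)(2m+2)\zeta(2m+2)x^{2m}.
\end{eqnarray}
By Eq.~(\ref{uw}), $|u|$ is nondecreasing and hence bounded near $t=0$.
The initial value of $d|a|^2/dt$ is therefore the limit of $-2a\cdot\nabla W=\sum_{i<j}\pi a_{ij}\cot\pi a_{ij}$, which is $P$.
Integrating twice and using $|b_L|^2=L$, we obtain a second exact formula,
\begin{eqnarray}\label{virial}
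E_L=L-gP-\int_0^g(g-t)\sum_{i<j}\chi(a_{ij})\,dt.
\end{eqnarray}

For $L=0$ the trajectory is narrower than the corresponding one on an infinite line, which is known explicitly.
Appendix~\ref{hermite} proves this and deduces
\begin{eqnarray}\label{moments}
\sum_{i<j}a_{ij}^{2m}\le\frac{N^2}{2}C_mC_{m+1}\left[\frac{|\gamma|\tau(1-\tau)}{2}\right]^m,\qquad \tau=\frac tg,
\end{eqnarray}
where $C_m=(2m)!/[m!(m+1)!]$ are the Catalan numbers.
We insert this in Eq.~(\ref{virial}) and use $\int_0^1\tau^m(1-\tau)^{m+1}d\tau=m!(m+1)!/(2m+2)!$.
The integral in Eq.~(\ref{virial}) is then at most
\begin{eqnarray}
B(\gamma)=\frac{\gamma^2}{2}\sum_{m=0}^\infty C_{m+1}\zeta(2m+2)\left(\frac{|\gamma|}{2}\right)^m
=\sum_{n=1}^\infty\left[n^2+\gamma-\sqrt{n^2(n^2+2\gamma)}\right].
\end{eqnarray}
The second form holds for $|\gamma|\le1/2$.
It follows from $1-\sqrt{1-4y}=2\sum_mC_my^{m+1}$ with $y=|\gamma|/(2n^2)$.

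The quantity $-B(\gamma)$ is the zero-point energy of the Bogoliubov modes, and $-gP$ is the energy of the constant wave function.
We conclude that, for every $N$,
\begin{eqnarray}\label{bogbound}
-gP-B(\gamma)\le E_0\le-gP,\qquad -\tfrac12\le\gamma<0.
\end{eqnarray}
The Bogoliubov energy is thus a lower bound with no error term, up to and including the critical point.
At that point the term $n=1$ of $B$ equals $1/2$, and each later term is at most $1/[8(n^2-1)]$. Hence
\begin{eqnarray}\label{Bc}
B(-\tfrac12)\le\frac{19}{32}<\frac35.
\end{eqnarray}

\subsection{Bright-soliton regime}

Let $\beta=\pi^2|\gamma|/4$, and let $q_\pm$ be the positive solutions of
\begin{eqnarray}\label{q}
q_+=\coth\beta q_+,\qquad q_-=\tanh\beta q_-.
\end{eqnarray}
The second one exists for $\beta>1$, which includes the whole range $\gamma\le-1/2$.
We show that, for all $N$ and $L$,
\begin{eqnarray}\label{band}
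\frac{\pi^2\gamma^2}{8}(1-q_+^2)\le\frac{\delta_L}{N-1}\le\frac{\pi^2\gamma^2}{8}(1-q_-^2).
\end{eqnarray}
The lower bound holds for all $\gamma<0$, and the upper bound for $\beta>1$.

We write $1/\sin^2=1+\cot^2$ in Eq.~(\ref{hessian}) and apply the Schwarz inequality to the second part.
For $\sum_jf_j=0$ this gives
\begin{eqnarray}
f\cdot Mf\ge\lambda|f|^2+\frac2P(f\cdot\nabla W)^2,\qquad\lambda=\frac{\pi^2N}{2}.
\end{eqnarray}
Let $d=u\cdot w$, which is constant, and let $\xi=|w|^2$.
Since $\nabla W=(u-w)/2$, Eq.~(\ref{uw}) implies
\begin{eqnarray}\label{riccati}
\dot\xi\le-2\lambda\xi-\frac{(\xi-d)^2}{P}.
\end{eqnarray}
The function $|u(g-t)|^2$ obeys the same inequality.

We may assume $d\ne0$.
Because $|u||w|\ge|d|$, one of these two functions is at least $|d|$ at $t=g/2$.
We integrate Eq.~(\ref{riccati}) for that function over $0<t\le g/2$.
With $d=2\lambda P\eta$, $\xi=2\lambda Ps$, and $\lambda g=2\beta$, the result is
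\begin{eqnarray}
2\beta\le I(\eta)\equiv\int_{|\eta|}^\infty\frac{ds}{s+(s-\eta)^2}.
\end{eqnarray}
For $\eta\ge1/4$ one has $I\le2$, which is impossible if $\beta>1$.
For $\eta=(1-q^2)/4$ with $q>0$, the denominator factorizes as $[s+(1-q)^2/4][s+(1+q)^2/4]$, and
\begin{eqnarray}
I=\frac1q\ln\left|\frac{1+q}{1-q}\right|.
\end{eqnarray}
The condition $2\beta\le I$ then means $q\le q_+$ if $\eta<0$, and $q\ge q_-$ if $\eta>0$.
Since $\delta_L=g^2d=(N-1)\pi^2\gamma^2(1-q^2)/8$, this proves Eq.~(\ref{band}).

Both bounds are attained for $N=2$ (see appendix~\ref{limits}).
For general $N$ and $\beta>1$, all the $\delta_L$ lie in one interval of length $(N-1)\Delta$, where
\begin{eqnarray}\label{Delta}
\Delta(\gamma)=\frac{\pi^2\gamma^2}{8}(q_+^2-q_-^2).
\end{eqnarray}
For large $|\gamma|$ one has $\Delta\simeq\pi^2\gamma^2e^{-\pi^2|\gamma|/2}$.

\section{Quantized circulation at finite particle number}\label{circ}
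\subsection{Width of the plateau}

The exact half-width of the plateau is
\begin{eqnarray}
\Omega_{\rm c}(N,\gamma)=\min_{L\ge1}\frac{\varepsilon_L}{2L},
\end{eqnarray}
which is determined by Eq.~(\ref{main}).
For $|\Omega-J|<\Omega_{\rm c}$ with integer $J$, the many-body ground state is unique and has $L=NJ$ exactly.
For $|\Omega-J|>\Omega_{\rm c}$ no ground state has this angular momentum.
The mean-field value of the half-width is $\sqrt{1+2\gamma}/2$ for $\gamma>-1/2$, and zero otherwise~\cite{KSU}.

We need two correlation inequalities, which are proved in appendix~\ref{ginibre}.
They concern the more general Hamiltonian
\begin{eqnarray}\label{general}
-\sum_j\frac{\partial^2}{\partial\theta_j^2}-2\sum_{i<j}\sum_{m=1}^\infty g_m\cos m(\theta_i-\theta_j),
\end{eqnarray}
with $g_1>0$ and bounded $g_m\ge0$. Up to a constant, $\hat H$ is the case $g_m=g$.
The inequalities are:
(i) $\varepsilon_L$ does not increase when any of the $g_m$ are increased, and
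(ii) $\varepsilon_{2L}\le4\varepsilon_L$.
By (i), $\Omega_{\rm c}$ is a nonincreasing function of $|\gamma|$ for every $N$.

First let $-1/2<\gamma<0$, and put $A=1+2\gamma$.
The energy $E_L$ is concave in the coupling.
At zero coupling it is at least $L$.
At the critical coupling $1/(2N)$ it is at least $-P/(2N)-3/5$, by Eqs.~(\ref{dia}), (\ref{bogbound}), and (\ref{Bc}).
We interpolate with the weights $A$ and $2|\gamma|$, and use $E_0\le-gP$, to find
\begin{eqnarray}
\varepsilon_L\ge AL-\tfrac65|\gamma|.
\end{eqnarray}
By (ii), $\varepsilon_L\ge\varepsilon_{\nu L}/\nu^2$ whenever $\nu$ is a power of two. Therefore
\begin{eqnarray}\label{lower}
\Omega_{\rm c}\ge\max_{\nu=1,2,4,\dots}\left[\frac{1+2\gamma}{2\nu}-\frac{3|\gamma|}{5\nu^2}\right]\ge\frac{(1+2\gamma)^2}{6}.
\end{eqnarray}
For the last step, choose $\nu$ such that $y=1/(A\nu)$ lies in $(1/2,1]$.
The bracket is then at least $A^2(y-3y^2/5)/2\ge A^2/6$.
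Thus, at every attraction for which the MFT predicts a plateau, the exact ground state has one whose width is bounded below independently of $N$.

Next let $\gamma'\equiv\gamma(N-1)/N<-1/2$.
By (i), an upper bound on $\varepsilon_1$ is obtained by setting $g_m=0$ for $m\ge2$.
The interaction then becomes $-g(|\rho|^2-N)$, with $\rho=\sum_je^{i\theta_j}$.
Let $\Psi_0$ be the ground state of this model, and let ${\cal S}$ be the average of $|\rho|^2$ in it.
Feynman's trial state $\rho\Psi_0$~\cite{Feynman} has $L=1$ and gives $\varepsilon_1\le N/{\cal S}$.

To bound ${\cal S}$, we put all atoms in the orbital proportional to $\sqrt{1-x}+\sqrt{2x}\cos\theta$.
This state has the energy $N[x-2|\gamma'|x(1-x)]$.
Minimizing over $x$, and using the positivity of the kinetic energy of $\Psi_0$, we obtain
\begin{eqnarray}
g({\cal S}-N)\ge\frac{N(2|\gamma'|-1)^2}{8|\gamma'|}.
\end{eqnarray}
Together with Eq.~(\ref{dia}), this gives
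\begin{eqnarray}\label{upper}
\frac{1}{2N}\le\Omega_{\rm c}\le\left[2+(N-1)\left(1+\frac{1}{2\gamma'}\right)^2\right]^{-1}.
\end{eqnarray}
At any fixed $\gamma<-1/2$, the plateau therefore survives, but with a width of order $1/N$.

\subsection{Fractional steps}

Let $\beta>1$.
By Eq.~(\ref{delta}), the ground state minimizes $(L-N\Omega)^2/N+\delta_L$.
Comparing it with the integer closest to $N\Omega$ and using Eq.~(\ref{band}), we find for all $N$ and $\Omega$
\begin{eqnarray}
\left|\frac LN-\Omega\right|\le\sqrt{\frac{1}{4N^2}+\Delta(\gamma)}.
\end{eqnarray}
This bounds the deviation from rigid-body rotation.

Equation~(\ref{band}) also gives $E_{L+1}+E_{L-1}-2E_L\ge2/N-2(N-1)\Delta$.
Hence $E_L$ is strictly convex in $L$ whenever
\begin{eqnarray}\label{condition}
N(N-1)\Delta(\gamma)<1.
\end{eqnarray}
In that case every integer $L$ is the ground-state angular momentum on an interval of $\Omega$, so $L/N$ rises in steps of exactly $1/N$.
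The step from $L$ to $L+1$ occurs at $\Omega_L=(E_{L+1}-E_L)/2$, and
\begin{eqnarray}\label{steps}
\left|\Omega_L-\frac{2L+1}{2N}\right|\le\frac{(N-1)\Delta(\gamma)}{2}.
\end{eqnarray}
This proves the fractional quantization predicted in Ref.~\cite{Naldesi} on a torus of finite size, without the string hypothesis.
For large $N$, condition~(\ref{condition}) sets in at $|\gamma|\simeq(4/\pi^2)\ln N$.
For example, at $N=500$ and $\gamma=-4$ its left-hand side is about $0.1$.

\section{Conclusions}

We have reduced the ground-state energy of attractive bosons in a rotating torus to a convex problem of classical mechanics.
The reduction is exact for every particle number, strength of attraction, and rotational frequency.

The classical trajectory shows that the Bogoliubov energy is a lower bound for all $|\gamma|\le1/2$.
It also bounds the error of the string approximation by a quantity that is exponentially small in $|\gamma|$.

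The plateau of quantized circulation narrows monotonically with the attraction.
The value $\gamma=-1/2$ separates plateaus of width of order one from plateaus of width of order $1/N$.
Under condition~(\ref{condition}), neighboring plateaus are joined by $N$ unit steps in $L$.

Two natural statements are not proved here.
We have not shown that $\Omega_{\rm c}\ge\sqrt{1+2\gamma}/2$ for every $N$; the explicit bound~(\ref{lower}) is weaker.
Nor have we shown that the steps have unit height when condition~(\ref{condition}) fails.
Both are now questions about the ordinary differential equation~(\ref{bvp}).

\appendix
\section{Algebra of the commuting operators}\label{algebra}

On a line $\ell_{ij}$ we have $k_i-k_j'=k_i'-k_j$.
The kernel of $R_{ij}$ is therefore real and symmetric, and $R_{ji}=-R_{ij}$.
On each line, $R_{ij}$ is a reflection followed by convolution with $1/(m+a_{ij})$.
Since
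\begin{eqnarray}
\sum_{m\in\mathbb Z}\frac{e^{i(m+\alpha)x}}{m+\alpha}=\frac{\pi e^{i\pi\alpha}}{\sin\pi\alpha},\qquad0<x<2\pi,
\end{eqnarray}
the symbol of this convolution has constant modulus and is smooth in $a_{ij}$.
Hence $R_{ij}$ is bounded and smooth in norm, and
\begin{eqnarray}
R_{ij}^2=\frac{\pi^2}{\sin^2\pi a_{ij}}.
\end{eqnarray}

For distinct $i,j,l$, each nonzero matrix element of $R_{ij}R_{jl}$ contains a single intermediate state.
Between $k$ and $k''$ it equals $1/(xy)$, where $x=k_i''-k_j$ and $y=k_j''-k_l$.
With $z=k_l''-k_i$ we have $x+y+z=0$, and so $1/(xy)+1/(yz)+1/(zx)=0$. Thus
\begin{eqnarray}
Y_{ijl}\equiv R_{ij}R_{jl}+R_{jl}R_{li}+R_{li}R_{ij}=0,
\end{eqnarray}
which is the three-term relation of Fomin and Kirillov~\cite{FK}.
Operators $R$ belonging to disjoint pairs commute.
For $\Theta_j=\sum_{l\ne j}R_{jl}$ we therefore obtain
\begin{eqnarray}
[\Theta_i,\Theta_j]&=&\sum_{l\ne i,j}(Y_{ijl}-Y_{ijl}^\dagger)=0,\label{thetacomm}\\
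\sum_j\Theta_j^2&=&2\sum_{i<j}R_{ij}^2-\sum_{i<j<l}(Y_{ijl}+Y_{ijl}^\dagger)=8\Phi.
\end{eqnarray}
The anticommutator of $k_i-k_j$ with $R_{ij}$ has the kernel $(k_i-k_j+k_i'-k_j')/(k_i-k_j')=2$, so it equals $2V_{ij}$.
This proves Eq.~(\ref{square}) as an identity of quadratic forms on finitely supported vectors.
By continuity it holds on the whole form domain of $H$.

Moreover, $R_{ij}$ commutes with $k_i+k_j$ and with $k_l$ for $l\ne i,j$. Hence
\begin{eqnarray}\label{linear}
[k_i,\Theta_j]=[k_j,\Theta_i].
\end{eqnarray}
Equations~(\ref{thetacomm}) and (\ref{linear}) give $[D_i,D_j]=0$ in the sense of matrix elements.
Since the $D_j$ are unbounded, we must still show that their spectral projections commute.

Let $\Theta_j^\kappa$ be the average of $e^{i\sigma\cdot k}\Theta_je^{-i\sigma\cdot k}$ over $\sigma\in[0,2\pi]^N$, weighted by the Fej\'er kernel of order $\kappa$.
These operators are banded, self-adjoint, and uniformly bounded.
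They satisfy Eq.~(\ref{linear}), and they converge strongly to $\Theta_j$ as $\kappa\to\infty$.
Put $D_j^\kappa=k_j-t\Theta_j^\kappa/2$ and $G^\kappa(s)=e^{isD_i^\kappa}$.
On rapidly decreasing vectors,
\begin{eqnarray}
[D_i^\kappa,D_j^\kappa]=\frac{t^2}{4}[\Theta_i^\kappa,\Theta_j^\kappa]\equiv X^\kappa.
\end{eqnarray}
The operators $X^\kappa$ are uniformly bounded, and they tend strongly to zero by Eq.~(\ref{thetacomm}).

Because $\Theta_i^\kappa$ is banded, the Dyson series shows that $G^\kappa(s)$ preserves rapid decrease.
For a rapidly decreasing $f$ we therefore have
\begin{eqnarray}
D_j^\kappa G^\kappa(s)f-G^\kappa(s)D_j^\kappa f=-i\int_0^sG^\kappa(s-r)X^\kappa G^\kappa(r)f\,dr\longrightarrow0.
\end{eqnarray}
Now $G^\kappa(s)\to e^{isD_i}$ strongly, and $k_j$ is a closed operator.
It follows that $e^{isD_i}f$ lies in the domain of $D_j$, with $D_je^{isD_i}f=e^{isD_i}D_jf$.
Such vectors $f$ form a core for $D_j$, so the spectral projections commute.

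By the joint spectral theorem, $\sum_jD_j^2$ is self-adjoint.
Its form domain is the intersection of the domains of the $k_j$, which is also the form domain of $H$.
Equation~(\ref{square}) is thus an operator identity.

\section{Comparison with the trajectory on a line}\label{hermite}

Let $h_1>\dots>h_N$ be the zeros of the Hermite polynomial $H_N$.
They satisfy the classical relations~\cite{Szego,Calogero}
\begin{eqnarray}\label{stieltjes}
\sum_{l\ne j}\frac{1}{h_j-h_l}=h_j,\qquad\sum_{l\ne j}\frac{1}{(h_j-h_l)^3}=\frac{h_j}{2}.
\end{eqnarray}
The function $r(t)=\sqrt{t(g-t)/g}$ obeys $\ddot r=-1/(4r^3)$.
Hence $x_j=rh_j$ solves $\ddot x_j=-\frac12\sum_{l\ne j}(x_j-x_l)^{-3}$ and vanishes at $t=0$ and $t=g$.

The trajectory with $L=0$ solves the same equation with the additional force
\begin{eqnarray}
F_j=\sum_l\phi(a_j-a_l),\qquad\phi(y)=-\frac12\sum_{n\ne0}\frac{1}{(y+n)^3}.
\end{eqnarray}
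The function $\phi$ is odd and increasing on $(-1,1)$.
By uniqueness, $a_{\bar l}=-a_l$, where $\bar l=N+1-l$.
For $j\le N/2$ we thus have $a_j>0$ and
\begin{eqnarray}
F_j=\frac12\sum_l[\phi(a_l+a_j)-\phi(a_l-a_j)]\ge0.
\end{eqnarray}

The difference $z=a-x$ satisfies $z_{\bar l}=-z_l$ and
\begin{eqnarray}
\ddot z_j=\sum_{l\ne j}c_{jl}(z_j-z_l)+F_j,\qquad
c_{jl}=\frac32\int_0^1\frac{ds}{[sa_{jl}+(1-s)(x_j-x_l)]^4}.
\end{eqnarray}
For distinct $j,l\le N/2$ we have $c_{jl}\ge c_{j\bar l}>0$.
The terms $l$ and $\bar l$ combine to
\begin{eqnarray}
(c_{jl}-c_{j\bar l})(z_j-z_l)+2c_{j\bar l}z_j.
\end{eqnarray}
The term $l=\bar j$ is a positive multiple of $z_j$, and so is the term from the middle particle when $N$ is odd.

Suppose that the maximum of $z_j(t)$ over $j\le N/2$ and $0\le t\le g$ were positive.
It would be attained at an interior time, and the above expressions would give $\ddot z_j>0$ there, which is impossible.
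Therefore $|a_j|\le r|h_j|$ for all $j$.

Let $s_m=\sum_jh_j^m$, which vanishes for odd $m$.
We multiply the first relation~(\ref{stieltjes}) by $h_j^{2m-1}$, sum over $j$, and symmetrize. For $m\ge1$ this gives
\begin{eqnarray}
s_{2m}=\frac12\sum_{j\ne l}\sum_{n=0}^{2m-2}h_j^nh_l^{2m-2-n}\le\frac12\sum_{n=0}^{m-1}s_{2n}s_{2m-2-2n}.
\end{eqnarray}
The Catalan recursion then yields $s_{2m}\le NC_m(N/2)^m$ by induction.
The odd power sums of the $a_j$ also vanish, and so
\begin{eqnarray}
\sum_{i<j}a_{ij}^{2m}\le\frac{r^{2m}}{2}\sum_{n=0}^m\binom{2m}{2n}s_{2n}s_{2m-2n}
\le\frac{N^2}{2}\left(\frac{Nr^2}{2}\right)^m\sum_{n=0}^m\binom{2m}{2n}C_nC_{m-n}.
\end{eqnarray}
The last sum equals $C_mC_{m+1}$ by Vandermonde's identity.
Since $Nr^2=|\gamma|\tau(1-\tau)$, this is Eq.~(\ref{moments}).

\section{Correlation inequalities}\label{ginibre}

We use Ginibre's method of duplicated variables~\cite{Ginibre}.
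Inequality (ii) is modeled on the inequality of Regev and Stephens-Davidowitz for Gaussian sums over lattices~\cite{RSD}.
In this appendix, $H$ denotes the operator~(\ref{general}) for distinguishable atoms.
As in Sec.~\ref{twist}, its lowest state $\Psi_L$ at angular momentum $L$ is unique and bosonic, and has strictly positive Fourier coefficients.

For a square-integrable function $F(\theta,\theta')$ of two copies of the system, put $\tilde F(x,y)=F(x-y,x+y)$.
This substitution preserves inner products.
It maps $e^{ik\cdot\theta+ik'\cdot\theta'}$ to $e^{i(k+k')\cdot x}e^{-i(k-k')\cdot y}$.
Let ${\cal C}$ be the closed cone of those $F$ for which $\tilde F$ is the kernel of a positive semidefinite operator.
It has three properties.

(a) The inner product of two elements of ${\cal C}$ is nonnegative, because it is the trace of a product of two positive operators.

(b) Multiplication by $\cos(n\cdot\theta)\pm\cos(n\cdot\theta')$, with $n\in\mathbb Z^N$, preserves ${\cal C}$.
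Indeed, these factors become $2\cos(n\cdot x)\cos(n\cdot y)$ and $2\sin(n\cdot x)\sin(n\cdot y)$.

(c) Free evolution of both copies in imaginary time preserves ${\cal C}$.
It acts identically on $x$ and $y$, because $2|k|^2+2|k'|^2=|k+k'|^2+|k-k'|^2$.

By (b), (c), and the Trotter formula, $e^{-sH}\otimes e^{-sH}$ preserves ${\cal C}$ if only finitely many $g_m$ are nonzero.
The general case follows by taking a limit.
The quadratic form of the harmonics $m>m_0$ is bounded by a constant times $m_0^{-1/2}(1+|k|^2)$,
so the truncated Hamiltonians converge in the norm-resolvent sense~\cite{Kato}.

Let $\varphi_k=e^{ik\cdot\theta}$ with $\sum_jk_j=L\ne0$.
Then $\varphi_k\otimes1$ belongs to ${\cal C}$.
Evolving and normalizing it, we find in the limit $s\to\infty$ that $F=\Psi_L\otimes\Psi_0$ belongs to ${\cal C}$.
By (a) and (b),
\begin{eqnarray}
0\le\langle F|\cos(n\cdot\theta)-\cos(n\cdot\theta')|F\rangle
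=\langle\Psi_L|\cos(n\cdot\theta)|\Psi_L\rangle-\langle\Psi_0|\cos(n\cdot\theta)|\Psi_0\rangle.
\end{eqnarray}
Inequality (i) now follows from the Hellmann-Feynman theorem.

For (ii), we take
\begin{eqnarray}
F=1\otimes1+\varphi_{2k}\otimes1+\varphi_k\otimes\varphi_k+\varphi_k\otimes\varphi_{-k}.
\end{eqnarray}
It belongs to ${\cal C}$, because $\tilde F=(1+e^{2ik\cdot x})(1+e^{-2ik\cdot y})$.
Its four terms lie in different angular-momentum sectors of the two copies, so they do not mix under the evolution.
Let $Z_k=Z_{-k}$ be the diagonal element of $e^{-sH}$ in the normalized plane wave $\varphi_k$.
The evolved kernel, compressed to the Fourier modes $0$ and $2k$, is the positive semidefinite matrix
\begin{eqnarray}
\left(\begin{array}{cc}Z_0^2&Z_k^2\\Z_k^2&Z_0Z_{2k}\end{array}\right).
\end{eqnarray}
Hence $Z_k^4\le Z_0^3Z_{2k}$.
As $s\to\infty$, we have $-s^{-1}\ln Z_k\to E_L$, and similarly for the other two factors.
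This gives $4E_L\ge3E_0+E_{2L}$, which is (ii).

\section{Limiting behaviors of the classical trajectory}\label{limits}

For $N=2$, put $E_L-L^2/2=-\pi^2g^2q^2/2$.
Equation~(\ref{main}) is then integrated to give
\begin{eqnarray}
\cos\pi a_{12}(t)=\cosh\pi^2qt-q^{-1}\sinh\pi^2qt.
\end{eqnarray}
The condition $a_{12}(g)=L$ becomes $q=\coth\beta q$ for $L=0$, and $q=\tanh\beta q$ for $L=1$.
In the latter case $q$ is imaginary when $\beta<1$.
These are the quantization conditions of the two-body Schr\"odinger equation.
They also show that both bounds in Eq.~(\ref{band}) are attained.

We close with a heuristic picture of the limit $N\to\infty$, which is not used in any proof.
The curves $rh_j$ of appendix~\ref{hermite} then fill the ellipse $x^2\le2|\gamma|\tau(1-\tau)$ in the $(\tau,x)$ plane.
This ellipse touches its translate by one period when $\gamma=-1/2$.
The same mechanism produces the phase transition of two-dimensional Yang-Mills theory~\cite{GM}, in accord with the large-$N$ equivalence noted in Ref.~\cite{Flassig}.
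For $\gamma>-1/2$, a single winding particle passes from one ellipse to the next along their common tangent.
The slope of this tangent is $\sqrt{1+2\gamma}$, which is the critical angular frequency $2|\Omega-J|$ of Ref.~\cite{KSU}.

\end{document}
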